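\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcor}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{sLemma}[subsection]{Lemma}
\newtheorem{sProposition}[subsection]{Proposition}
\newtheorem{sFact}[subsection]{Fact}
\newtheorem{sRemark}[subsection]{Remark}
\newcommand{\spar}[1]{\par\medskip\refstepcounter{subsection}\noindent\thesubsection.\label{#1}\ }

\newcommand{\FF}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\UU}{\mathsf U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
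\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Ad}{\mathrm{Ad}}

\title{A curve and the zeta function of its Hilbert class field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A curve $X$ of genus $g\ge2$ over $\Fq$ has an unramified cover $H(X)$, its Hilbert class field, whose Galois group is the class group of $X$. Sutherland and Voloch conjectured that the zeta functions of $X,H(X),H(H(X)),\dots$ determine $X$. We show that the zeta function of $H(X)$ alone determines $X$, up to an automorphism of $\Fq$, when $q$ is large in terms of $g$ and the class group is cyclic, or more generally has exponent at least $q^{g-\delta(g)}$. The proof combines an irreducibility theorem for $L$-functions over cyclotomic fields with a version of Zilber's Torelli theorem over a single finite field.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Zil} Zilber shows that a curve $X$ of genus $g\ge2$ over an algebraically closed field is determined by the abstract group of points of its Jacobian $J$ together with the subset $X\subset J$. This answered a conjecture of Bogomolov, Korotiaev and Tschinkel \cite{BKT}. Booher and Voloch \cite{BV} deduce that a curve over $\Fq$ is determined by the $L$-functions of the characters of all the groups $J(\FF_{q^r})$. Castle, Dan-Cohen and Hasson \cite{CDH} extend both results to generalized Jacobians. To compare two curves by these theorems, one needs an isomorphism between their class groups over every extension of $\Fq$, which says which $L$-functions to compare.

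The problem behind this line of work supplies no such isomorphism. Embed $X$ in $J$ by a divisor of degree one, and let $H(X)$ be its pullback under $\mathrm{Fr}_q-1$. This cover has Galois group $J(\Fq)$ and depends on the divisor up to a twist. Sutherland and Voloch \cite[Conjecture 2.2]{SV} conjecture that the zeta functions of $X,H(X),H(H(X)),\dots$ determine $X$. As in \cite{BV}, this is understood up to \emph{conjugation}, that is, base change along an automorphism of $\Fq$. They verify the conjecture for the eight curves of class number one and test it on small examples. They also suggest that, with finitely many exceptions, the first step of the tower is enough. Our main theorem proves this stronger prediction, in each genus, for curves whose class group is close to cyclic.

\begin{introtheorem}\label{T:main}
For every $g\ge2$ there are $\delta>0$ and $q_0$ with the following property. Let $X$ be a curve of genus $g$ over $\Fq$, $q\ge q_0$, such that $J(\Fq)$ has an element of order at least $q^{g-\delta}$. Let $X'$ be any curve over $\Fq$. If $H(X)$ and $H(X')$ have the same zeta function for some choice of twists, then $X'$ is isomorphic to a conjugate of $X$.
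\end{introtheorem}

There is no restriction on the characteristic. A lower bound on $q$ is necessary, by the examples in \cite[\S4]{SV}.

\begin{introcor}\label{C:ext}
Let $X$ be a curve of genus at least $2$ over any finite field $\Fq$, and suppose that $\End(J_{\overline\FF_q})$ is commutative. Then the conclusion of Theorem \ref{T:main} holds for $X_{\FF_{q^r}}$ for all large $r$. For any one large prime $r$, the zeta function of $H(X_{\FF_{q^r}})$ determines $X$ over $\Fq$ up to conjugation.
\end{introcor}

By Chavdarov's theorem \cite{Cha}, the hypothesis of the corollary holds for a proportion of the genus $g$ curves over $\FF_{p^f}$ that tends to $1$ as $f\to\infty$. The hypothesis of Theorem \ref{T:main} holds throughout almost every isogeny class of abelian varieties (Remark \ref{R:density}), but we do not prove that it holds for almost every curve over a given large field. The conjecture remains open for small fields and for class groups far from cyclic.

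The proof has an arithmetic part (Section 3) and a geometric part (Section 4). The zeta function of $H(X)$ is a product of about $q^g$ $L$-functions, so at first it gives only an unsorted list of their zeros. The arithmetic part extracts one $L$-function from that list.

\begin{introtheorem}\label{T:irr}
For every $g\ge3$ there are $\delta>0$ and $q_0$ such that the following holds. If $X$ has genus $g$ over $\Fq$, $q\ge q_0$, and $\chi$ is a character of $J(\Fq)$ of order at least $q^{g-\delta}$, then $L(T,\chi)$ is irreducible over $\QQ(\mu_h)$, where $h=|J(\Fq)|$.
\end{introtheorem}

In genus $2$ a weaker statement suffices (Lemma \ref{L:g2}). The linear coefficient of $L(T,\chi)$ then reveals most of the image of $X(\Fq)$ in $J(\Fq)/\ker\chi$. The geometric part recovers the curve from this image.

\begin{introtheorem}\label{T:Tor}
For every $g\ge2$ there are $\delta>0$ and $q_0$ such that the following holds. Let $X,X'$ have genus $g$ over $\Fq$, $q\ge q_0$, and let
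\[
\pi:J(\Fq)\to C,\qquad \pi':J'(\Fq)\to C
\]
be homomorphisms to an abelian group, with kernels of order at most $q^\delta$. Suppose that, after deleting at most $q^\delta$ points from each of $X(\Fq)$ and $X'(\Fq)$, there is a bijection $\phi$ between them with $\pi'\circ\phi=\pi$. Then $X'$ is isomorphic to a conjugate of $X$.
\end{introtheorem}

Zilber's proof rests on the restricted trichotomy (see \cite{CHY}), where tangency is recognized by a drop in the number of intersection points. Over $\Fq$ those points need not be rational. We recognize tangency instead by a drop in the genus of an auxiliary curve, and we read that genus off from character sums.

Both parts use the theory of convolution of perverse sheaves, due in this setting to Katz, Kr\"amer and Weissauer \cite{KW,Wei}, and Forey, Fres\'an and Kowalski \cite{FFK}. Section 2 develops what we need from it. Section 5 deduces Theorem \ref{T:main} and Corollary \ref{C:ext}.

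\section{Sheaf theory}

\subsection*{Notation and terminology}
We fix $g\ge2$ and put $n=2g-2$. The curves $X,X'$ are smooth, projective and geometrically connected over $\Fq$, of characteristic $p$. The chosen divisor of degree one identifies each $\Pic^dX$ with $J$. We write
\[
A=J(\Fq),\qquad h=|A|,\qquad \Omega=H^0(X,\Omega^1_X),
\]
and view $\Omega$ as the space of invariant forms on $J$. If $X$ is hyperelliptic, $\iota$ is its involution. Objects attached to $X'$ carry a prime. For a function $f$ on a finite abelian group, $\hat f(\psi)=\sum f(a)\psi(a)$ and $\|f\|^2=\sum|f(a)|^2$.

Each theorem is proved by contradiction, along a sequence of counterexamples with $q\to\infty$ and $\delta\to0$. We pass to subsequences freely. A quantity is \emph{small} if it is at most $q^{o(1)}$, and \emph{almost all} means all but a proportion $o(1)$. Degrees in $J^m$ refer to three times the product polarization. Our geometric constructions take place in families of finite type over $\ZZ$. Their exceptional loci therefore have bounded degree, and the Lang--Weil estimates for them are uniform.

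We often use the following property of points of $X$:
\begin{equation}\label{E:sidon}
x_1-y_1=x_2-y_2\ne0\quad\Longrightarrow\quad (x_2,y_2)=(x_1,y_1)\ \text{ or }\ (\iota y_1,\iota x_1).
\end{equation}
The second case occurs only for hyperelliptic $X$. In particular no nonzero translation preserves $X$.

\medskip
We use $\overline\QQ_\ell$-sheaves with $\ell\ne p$, and identify $\overline\QQ_\ell$ with $\mathbb C$. A perverse sheaf on an abelian variety is \emph{negligible} if its Euler characteristic is zero. Simplicity, direct summands and Tannaka groups are always meant geometrically.

\begin{sFact}\label{F:tannaka}
Consider the semisimple perverse sheaves on an abelian variety over $\overline\FF_q$ that are defined over some finite field.
\begin{enumerate}
\item Modulo negligible sheaves, they form a semisimple neutral Tannakian category under convolution. Its simple objects are the non-negligible simple sheaves, dimension is Euler characteristic, and the dual $\CF^\vee$ is the Verdier dual of $[-1]^*\CF$. See \cite[Chapter 3]{FFK} and \cite{Wei}.
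\item If $\CF$ is simple and pure and its Tannaka group is finite modulo scalars, then the non-negligible summands of $\CF*\CF^\vee$ are punctual. See \cite[Chapter 8]{FFK}, and also \cite{Wei2}.
\item For a hyperelliptic curve embedded in its Jacobian by a Weierstrass point, the constant perverse sheaf on the curve has Tannaka group $Sp_n$. See \cite[Theorem 11.1]{FFK}.
\end{enumerate}
\end{sFact}

For uniformity in $q$ we use Sawin's complexity \cite{QST}. It stays bounded under the six operations, under intermediate extension and on passing to summands. It bounds Betti numbers and the degrees of the strata on which a complex is lisse.

\spar{P:curves}
Let $V\subset X^m\subset J^m$ be a geometrically irreducible curve over $\Fq$, of bounded degree, on which no coordinate is constant. Let $\tilde V$ be its normalization. We write $D(V)=2g(\tilde V)-2$, and $K(V)\in A^m$ for the sum of the points of a canonical divisor of $\tilde V$. Let $\delta_V$ be the intersection complex of $V$, twisted to have weight $0$.

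A character $\psi$ of $A^m$ is \emph{admissible} for $V$ if its Lang sheaf $\mathcal L_\psi$ is geometrically nontrivial on $\tilde V$. In that case the cohomology of $\delta_V\otimes\mathcal L_\psi$ is concentrated in degree $0$ and has dimension $D(V)$. Frobenius defines a unitary conjugacy class $\Theta_V(\psi)$ on it. The trace formula and the functional equation give
\[
\Tr\Theta_V(\psi)=-q^{-1/2}\sum_{v\in\tilde V(\Fq)}\psi(v),\qquad \det\Theta_V(\psi)=\psi(K(V)).
\]
Every $\chi\ne1$ is admissible for $X$, and $L(T,\chi)=\det(1-\sqrt q\,T\,\Theta_X(\chi))$.

\begin{sLemma}\label{L:SL}
Let $V_1,\dots,V_s\subset X^m$ be distinct curves as in paragraph \ref{P:curves}. If $X$ is hyperelliptic, assume that $\iota V_i\ne V_j$ for all $i,j$. Then the Tannaka group of $\bigoplus\delta_{V_i}$ contains $\prod SL_{D(V_i)}$.
\end{sLemma}

\begin{proof}
We follow the argument for $V=X$ in \cite{FFK}. Let $v_1,v_2$ be independent generic points of $V=V_i$. A point on a curve over $\overline\FF_q$ cannot have one coordinate interalgebraic with $v_1$ and another with $v_2$. Applying \eqref{E:sidon} to each coordinate, we find that $v_1+v_2$ determines $\{v_1,v_2\}$, that $v_1-v_2$ determines $(v_1,v_2)$, and that the surfaces $V_j-V_j$ are distinct. Similarly, $V+c\ne V$ for $c\ne0$, and $c-V\ne V$ for all $c$.

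So the sum map on $\tilde V^2$ is finite, and the difference map contracts only the diagonal. Hence $\delta_V*\delta_V$ has exactly two simple summands, the symmetric and the exterior square. Also $\delta_V*\delta_V^\vee$ is the sum of the unit object and the intersection complex of $V-V$, which is therefore the adjoint representation.

By Larsen's alternative \cite[Theorem 1.1.6]{Katz}, a reductive subgroup of $GL_D$ with irreducible symmetric and exterior squares either contains $SL_D$ or is finite modulo scalars. Fact \ref{F:tannaka}(2) excludes the second case. The adjoint representations for different $i$ have different supports, so they come from different simple factors of the Lie algebra of the joint group.
\end{proof}

\spar{P:G}
In the situation of Lemma \ref{L:SL}, with $s$ bounded, put $G=\prod GL_{D(V_i)}$ and $\Theta(\psi)=(\Theta_{V_i}(\psi))_i$. We also allow the single hyperelliptic curve $V=X$. In that case $G=GSp_n$, and $\Theta_X(\chi)$ has multiplier $\chi(x+\iota x)$. Let $G_0$ be the derived group of $G$.

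\begin{sProposition}\label{P:t}
Let $\rho$ be a fixed irreducible representation of $G$ that is nontrivial on $G_0$. There is a simple perverse sheaf $P_\rho$ on $J^m$, pure of weight $0$ and of bounded complexity, with support $Z_\rho$ of dimension $e\ge1$. Its trace function $t_\rho$ has the following properties.
\begin{enumerate}
\item $\hat t_\rho(\psi)=\Tr\rho(\Theta(\psi))$ whenever $\psi$ is admissible for all the $V_i$.
\item $\|t_\rho\|\ll1$, and $|t_\rho|\ll q^{-1/2}$ everywhere.
\item Off a proper closed subset of $Z_\rho$ of bounded degree, $P_\rho$ is lisse and $|t_\rho|\ll q^{-e/2}$.
\item The restriction of $t_\rho$ to any proper closed subset of $Z_\rho$ of bounded degree has norm $\ll q^{-1/2}$.
\end{enumerate}
\end{sProposition}

\begin{proof}
Twisting by a determinant or by the multiplier amounts to a translation. So we may assume that $\rho$ is cut out of a tensor product of standard representations by Weyl's construction. Apply the same projector to the corresponding convolution of the $\delta_{V_i}$. We get a pure complex whose twist by an admissible $\psi$ has cohomology only in degree $0$, with Frobenius trace $\Tr\rho(\Theta(\psi))$.

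By Lemma \ref{L:SL} and Fact \ref{F:tannaka}, this complex is the sum of one simple perverse sheaf $P_\rho$ and of shifted negligible sheaves. A negligible summand twisted by $\psi$ has Euler characteristic zero and cohomology in at most one degree, hence no cohomology. This proves (1).

Since $\dim\rho>1$, the sheaf $P_\rho$ is not punctual. Its cohomology sheaves $\mathcal H^{-i}$ vanish unless $1\le i\le e$, they have weights at most $-i$, and their supports have dimension less than $i$ when $i<e$. This gives (2)--(4).
\end{proof}

For the rest of this section $V=X$. We need to know which $P_\rho$ have small support. The first step is an instance of the higher discriminant argument of \cite{MS}.

\begin{sLemma}\label{L:conormal}
If $Z_\rho\ne J$, then $Z_\rho$ has finite stabilizer in $J$. If moreover $g=2$ and $\rho|_{G_0}=\Sym^j$ with $j$ odd, then $Z_\rho$ is a translate of $[k]X$ with $k$ odd.
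\end{sLemma}

\begin{proof}
After a translation, $P_\rho$ is a summand of $f_*\overline\QQ_\ell[j]$, where $f:X^j\to J$ is the sum map. Let $z$ be a general point of $Z_\rho$, and let $\omega\ne0$ be conormal to $Z_\rho$ at $z$. Choose a local function $F$ that vanishes on $Z_\rho$ and has $dF_z=\omega$. The vanishing cycles of $P_\rho$ for $F$ are nonzero at $z$. By proper base change, $F\circ f$ has a critical point over $z$. Thus $z=x_1+\dots+x_j$, where every $x_i$ is a zero of $\omega$.

So each $\omega$ is conormal at only finitely many general points, and the stabilizer is finite. For $g=2$ the zeros of $\omega$ are $x$ and $\iota x$, and their sum is constant. This gives the second assertion.
\end{proof}

\begin{sLemma}\label{L:curve}
Let $\CF$ be a simple perverse sheaf supported on a curve $E\subset J$, and suppose that $P_{\Ad}$ is a summand of $\CF*\CF^\vee$, where $\Ad=\operatorname{Lie}G_0$. If $g=2$, assume that $E$ is a translate of $[k]X$ with $k$ odd. Then $\CF$ is a translate of $\delta_X$ or of $\delta_X^\vee$.
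\end{sLemma}

\begin{proof}
The sheaf $P_{\Ad}$ has support $X-X$ and generic rank one. Its local system is trivial if $X$ is not hyperelliptic. Otherwise it is the sign character of the double cover $X\times X\to X-X$. In particular $E-E=X-X$. We first show that $E$ is a translate of $\pm X$.

Suppose that $X$ is not hyperelliptic. Then $X\times X\to X-X$ is birational, so $e_1-e_2=x(e_1,e_2)-y(e_1,e_2)$ for rational maps $x,y$ from $E\times E$ to $X$. A rational map from a product to an abelian variety is a sum of maps from the factors. Since $X$ has trivial stabilizer, each of $x,y$ depends on only one variable, and these variables are different. Fixing $e_2$ gives the claim.

Suppose that $X$ is hyperelliptic and $g\ge3$. For independent generic $e_1,e_2,e_3\in E$, write $e_i-e_{i+1}=x_i-y_i$, with indices modulo $3$. The divisor $\sum(x_i+\iota y_i)$ lies in three times the hyperelliptic class, so it is $\iota$-invariant. Hence $x_1$ is equal or conjugate to one of $x_2,y_2,x_3,y_3$. It is therefore algebraic over $e_1$ alone or over $e_2$ alone. Fixing that point gives the claim.

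Suppose that $g=2$. Up to translation, $\CF=[k]_*\CF_0$ with $\CF_0$ supported on $X$. The sheaf $P_{\Ad}$ is ramified along $W=\{x-\iota x\}$, a translate of $[2]X$. The complex $[k]_*(\CF_0*\CF_0^\vee)$ is lisse away from $[k]W$ and finitely many translates of $[k]X$. If $W=[k]W$, then $[k]X$ is a translate of $X$. Otherwise $[2]X$ is a translate of $[k]X$. The curve $[k]X$ has numerical class $k^2p^{-i}[X]$ for some $i\ge0$, with $i=0$ if $p\nmid k$, and likewise for $[2]X$. Since $k$ is odd, this forces $k=\pm1$.

We may now assume that $E=X$. Let $\CG$ be the generic local system of $\CF$. The pullback of $\CF*\CF^\vee$ to $X\times X$ is generically $\CG\boxtimes\CG^\vee$, together with its conjugate in the hyperelliptic case. This local system is irreducible, and the pullback of $P_{\Ad}$ is constant. So $\CG$ is constant.
\end{proof}

\begin{sProposition}\label{P:support}
Suppose that $\rho|_{G_0}$ is not the trivial representation, the standard one, or its dual.
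\begin{enumerate}
\item If $g=2$ and $\rho|_{G_0}=\Sym^j$ with $j$ odd, then $Z_\rho=J$.
\item If $g\ge3$, then $\dim Z_\rho\ge2$.
\item If $g\ge3$ and $P_\rho$ is a summand of $\CF_1*\CF_2$, with each $\CF_i$ simple and supported on a curve, then each $\CF_i$ is a translate of $\delta_X$ or $\delta_X^\vee$.
\end{enumerate}
\end{sProposition}

\begin{proof}
Take the Tannaka group of $\delta_X$ together with the sheaves in question. Its Lie algebra has a unique simple ideal $\mathfrak g_0$ that maps onto $\operatorname{Lie}G_0$. If $\mathfrak g_0$ acts nontrivially on an object $\CF$, then it embeds in $\End\CF$, so $P_{\Ad}$ is a summand of $\CF*\CF^\vee$. With $\CF=P_\rho$, Lemmas \ref{L:conormal} and \ref{L:curve} give (1) and (2).

In (3), $\mathfrak g_0$ acts nontrivially on one factor, say $\CF_1$, and Lemma \ref{L:curve} applies to it. If $\mathfrak g_0$ acted trivially on $\CF_2$, then $\rho|_{G_0}$ would be standard or dual to it. So the lemma applies to $\CF_2$ too.
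\end{proof}

\section{Irreducibility}

Suppose that $L(T,\chi)$ has a proper factor over $\QQ(\mu_h)$. By the Riemann hypothesis, the sum of its reciprocal roots is a cyclotomic integer of size $O(\sqrt q)$ in every embedding. Such an integer is a sum of only $q^{1+o(1)}$ roots of unity. We show that this is too few for it to be a partial sum of the eigenvalues of a random matrix.

\spar{P:tau}
Let $\sigma$ be uniformly distributed in $\Gal(\QQ(\mu_h)/\QQ)$, and put $\tau(u)=\EE\,\sigma(u)$. A root of unity of order $e$ has $\tau=\mu(e)/\varphi(e)$. So $\tau(\zeta)\le1/2$ for $\zeta\ne1$. Also $\sum_{\zeta\in\mu_h}|\tau(\zeta)|=2^{\omega(h)}$ is small, where $\omega(h)$ is the number of prime factors of $h$.

Call a character $\chi$ of $A$ \emph{nearly faithful} if its kernel is small, and fix such a $\chi$. Its conjugates form a proportion $q^{-o(1)}$ of all characters. So, for $\zeta\in\mu_h$, $f:A\to\mathbb C$ and $S\subset X(\Fq)$,
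\begin{gather}
\sum_{a\in A}|\tau(\zeta\chi(a))|\le q^{o(1)},\label{E:l1}\\
\EE\,|\hat f(\chi^\sigma)|^2\le q^{o(1)}\|f\|^2,\label{E:l2}\\
\tau\Big(\Big|\sum_{x\in S}\chi(x)\Big|^2\Big)=|S|+O(q^{o(1)}).\label{E:orth}
\end{gather}
The last estimate follows from \eqref{E:sidon} and \eqref{E:l1}.

We say that $v\in\ZZ[\mu_h]$ has \emph{weight one} if all its conjugates are $O(\sqrt q)$. The next lemma uses the method of Cassels \cite{Cas} and Loxton \cite{Lox}.

\begin{sLemma}\label{L:sparse}
An element of weight one is a sum of a small number of terms $\zeta\hat f(\chi)$, where $\zeta\in\mu_h$ and $f:A\to\ZZ$ satisfies $\|f\|^2\le q^{1+o(1)}$. In particular $\sum|f(a)|\le q^{1+o(1)}$.
\end{sLemma}

\begin{proof}
We show by induction on $M$ that every $v\in\ZZ[\mu_M]$ equals $\sum_{\zeta\in\mu_M}c_\zeta\zeta$ for integers $c_\zeta$ with $\sum c_\zeta^2\le2^{\omega(M)}\tau(|v|^2)$. Let $l$ be a prime dividing $M$.

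If $l^2\mid M$, write $v=\sum_{j<l}v_j\zeta_M^j$ with $v_j\in\ZZ[\mu_{M/l}]$. Then $\tau(|v|^2)=\sum\tau(|v_j|^2)$. Otherwise write $v=\sum_{j<l}v_j\zeta_l^j$, so that
\[
(l-1)\,\tau(|v|^2)=\sum_{i<j}\tau(|v_i-v_j|^2).
\]
Subtracting one $v_i$ from all the $v_j$ does not change $v$. For the best choice of $i$ it makes $\sum\tau(|v_j|^2)\le2\tau(|v|^2)$. In both cases, apply the induction hypothesis to the $v_j$.

Finally take $M=h$, and split the sum along the cosets of $\chi(A)$ in $\mu_h$. There are $|\ker\chi|$ of them.
\end{proof}

\spar{P:limit}
Let $\UU$ and $\UU_0$ be the maximal compact subgroups of $G$ and $G_0$ for $V=X$. Thus $\UU_0$ is $SU(n)$ or $USp(n)$, and $\UU=S^1\cdot\UU_0$. By Proposition \ref{P:t}(2) and \eqref{E:l1},
\[
\EE\big[\sigma(\zeta)\Tr\rho(\Theta_X(\chi^\sigma))\big]\to0
\]
for $\zeta\in\mu_h$ and every irreducible $\rho$ that is nontrivial on $G_0$. So every limit law of $\Theta_X(\chi^\sigma)$ is a mixture of Haar measures on cosets of $\UU_0$.

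Let $z$ be uniform on $S^1$ and independent of $\sigma$. For $v$ of weight one put
\[
\Theta=z\,\Theta_X(\chi^\sigma),\qquad v^*=z\,\sigma(v)/\sqrt q .
\]
We pass to a limit of the joint laws of the finitely many variables in use, keeping their names. In the limit $\Theta$ is a Haar distributed conjugacy class in $\UU$, independent of any $\sigma(\zeta)$.

\begin{sProposition}\label{P:square}
Let $g\ge3$ and let $v$ have weight one. Then $F(\Theta)=\EE[(v^*)^2\mid\Theta]$ is homogeneous of degree $2$ under $S^1$. On $\UU_0$ it is a polynomial of degree at most $2$ in $\Tr\Theta$ and $\overline{\Tr\Theta}$.
\end{sProposition}

\begin{proof}
Homogeneity is clear. Let $Q=\sum c_\rho\Tr\rho$ be a finite combination of irreducible characters of $\UU$ that is homogeneous of degree $2$ and orthogonal on $\UU_0$ to the stated polynomials. It suffices to prove that
\begin{equation}\label{E:goal}
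\EE\big[\sigma(v)^2\,\overline{Q(\Theta_X(\chi^\sigma))}\big]=o(q).
\end{equation}
Proposition \ref{P:support} applies to every $\rho$ that occurs in $Q$. Put $t=\sum c_\rho t_\rho$.

\emph{Step 1: reduction to a bilinear estimate.} Consider the $Z_\rho$ of dimension $2$. By Lemma \ref{L:conormal} their stabilizers are finite, hence of bounded order. Let $d_0$ bound the degrees of the curves in which two distinct translates of a $Z_\rho$ meet. Abelian subvarieties are rigid, so each $Z_\rho$ contains only finitely many, hence boundedly many, cosets of elliptic curves of degree at most $d_0$.

Let $t^0_\rho$ be the restriction of $t_\rho$ to the open set of Proposition \ref{P:t}(3), with these cosets removed when $\dim Z_\rho=2$. Put $t^0=\sum c_\rho t_\rho^0$. Then $\|t-t^0\|\ll q^{-1/2}$, so by \eqref{E:l2} we may replace $Q(\Theta_X(\chi^\sigma))$ by $\hat t^0(\chi^\sigma)$ in \eqref{E:goal}. By Lemma \ref{L:sparse}, the expectation is then a sum of a small number of terms
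\[
\sum_{b\in A}\tau(\zeta\chi(b))\sum_{s_1,s_2}f_1(s_1)f_2(s_2)\,\overline{t^0(s_1+s_2-b)} .
\]
In view of \eqref{E:l1}, it remains to prove the following. For $S_1,S_2\subset A$ of size at most $q^{1+o(1)}$, the matrix $(t^0(s_1+s_2))$ on $S_1\times S_2$ has operator norm at most $q^{-1/40+o(1)}$.

A term with $\dim Z_\rho\ge3$ has entries $O(q^{-3/2})$, and so norm at most $q^{-1/2+o(1)}$. The other terms have entries $O(q^{-1})$.

\emph{Step 2: reduction to curves.} From each $S_i$, repeatedly remove the points on an irreducible curve of degree at most $d_0$ that contains at least $q^{9/10}$ of the remaining points. This uses at most $q^{1/10+o(1)}$ curves, all defined over $\Fq$ by B\'ezout's theorem. Let $S_i^\circ$ be what is left.

Fix a surface $Z=Z_\rho$, and let $I$ be the number of pairs in $S_1\times S_2^\circ$ with sum in $Z$. By Cauchy--Schwarz,
\[
I^2\le|S_2|\sum_{s,\tilde s\in S_1}|S_2^\circ\cap(Z-s)\cap(Z-\tilde s)|\le q^{4-1/10+o(1)}.
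\]
So the block $S_1\times S_2^\circ$ has norm at most $q^{-1/40+o(1)}$, and the same holds for $S_1^\circ\times S_2$. There remain at most $q^{1/5+o(1)}$ pairs of curves $E_1,E_2$. It suffices to bound the norm on each $E_1(\Fq)\times E_2(\Fq)$ by $O(q^{-1/4})$.

\emph{Step 3: a pair of curves.} If $E_1+E_2\not\subset Z_\rho$, the matrix of $t^0_\rho$ has $O(q)$ nonzero entries, so its norm is $O(q^{-1/2})$. If $E_1+E_2$ is a curve inside $Z_\rho$, it is one of the removed cosets, and the matrix is zero.

Suppose that $E_1+E_2=Z_\rho$. Pull the local system of $P_\rho$ back to a dense open subset of $E_1\times E_2$, and split it into its geometrically constant part and a complement $\CG$. Accordingly
\[
t_\rho^0(s_1+s_2)=q^{-1}\big(\gamma_\rho+k(s_1,s_2)\big)
\]
on this open set, with $\gamma_\rho$ constant and $k$ bounded. Suppose that the pullback has a constituent $\CG_1\boxtimes\CG_2$. By the decomposition theorem, $P_\rho$ is then a summand of the convolution of the intermediate extensions of $\CG_1$ and $\CG_2$. So by Proposition \ref{P:support}(3), $\CG$ has no such constituent, and $\gamma_\rho=0$ unless both $E_i$ are translates of $\pm X$.

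For general $(s,\tilde s)\in E_1^2$, the restrictions of $\CG$ to $s\times E_2$ and $\tilde s\times E_2$ have no common constituent. Otherwise one fixed $\CG_2$ would occur in the general restriction, and adjunction for the projection to $E_1$ would give a constituent $\CG_1\boxtimes\CG_2$. By Deligne's theorem,
\[
\sum_{s_2}k(s,s_2)\overline{k(\tilde s,s_2)}\ll\sqrt q
\]
for all but $O(q)$ pairs $(s,\tilde s)$. Hence $\Tr((kk^*)^2)\ll q^3$, and $q^{-1}k$ has norm $O(q^{-1/4})$. This is the estimate behind the algebraic regularity lemma of \cite{Tao}.

\emph{Step 4: the constant term.} It remains to bound $\gamma=\sum c_\rho\gamma_\rho$ when $E_i=\pm X+a_i$. Here we may take $a_i\in A$. Put $\nu=q^{-1}1_{E_1(\Fq)}*1_{E_2(\Fq)}$. By \eqref{E:sidon} we have $\|\nu\|\ll1$. Summing all entries of the matrix, the previous steps give $\gamma=\langle t,\nu\rangle+O(q^{-1/4})$.

Compute $\langle t,\nu\rangle$ by Plancherel's formula. The trivial character contributes $O(q/\sqrt h)=O(q^{-1/2})$. For $\psi\ne1$ we have $\hat\nu(\psi)=\psi(a_1+a_2)Q_1(\Theta_X(\psi))$, where $Q_1$ is a quadratic monomial in $\Tr$ and $\overline{\Tr}$. The function $Q\overline{Q_1}$ is homogeneous and has mean zero on $\UU_0$. So it is a combination of irreducible characters that are nontrivial on $G_0$, and Proposition \ref{P:t}(1),(2) gives $\langle t,\nu\rangle\ll q^{-1/2}$. Thus $\gamma\ll q^{-1/4}$.
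\end{proof}

\begin{proof}[Proof of Theorem \ref{T:irr}]
Suppose that $L(T,\chi)$ has a factor of degree $0<d<n$ over $\QQ(\mu_h)$. Let $u$ be the sum of the reciprocal roots of the factor, and $s$ the sum of all $n$ reciprocal roots. Both have weight one. In the limit, $s^*=\Tr\Theta$ and $u^*$ is a sum of $d$ eigenvalues of $\Theta$. For each $v$ below, $F(\Theta)$ lies in the convex hull of the finitely many possible values of $(v^*)^2$. By continuity this holds for every $\Theta$.

Suppose that $X$ is not hyperelliptic, and take $v=nu-ds$. Homogeneity under the centre of $SU(n)$ shows that $F$ is a combination of $\Tr^2$ and $\overline{\Tr}^2$ on $SU(n)$. Since $F(1)=0$, it is a multiple of their difference. Choose real $\theta_1,\dots,\theta_n$ with sum zero and no other vanishing subsum, and put $\Theta=\operatorname{diag}(e^{i\eps\theta_j})$. Then $F(\Theta)=O(\eps^3)$. But each possible value of $(v^*)^2$ is
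\[
-n^2\eps^2\Big(\sum_{j\in S}\theta_j\Big)^2+O(\eps^3),\qquad|S|=d.
\]
This is a contradiction.

Suppose that $X$ is hyperelliptic, and let $\zeta$ be the multiplier of $\Theta_X(\chi)$. By homogeneity we may work on $USp(n)$, where $(\zeta\bar u)^*=\overline{u^*}$. There every $F$ has the form $c_1\Tr^2+c_2$.

For $v=u-\zeta\bar u$, the variable $v^*$ is purely imaginary, and it vanishes when all eigenvalues are $\pm1$. So $F$ vanishes at traces $n$ and $n-4$. Hence $F=0$, and $v^*=0$ almost surely. For $v=n(u+\zeta\bar u)-2ds$, the variable $v^*$ is real and vanishes to second order at $\Theta=1$. So $F$ vanishes there to fourth order, and again $F=0$ and $v^*=0$. Together these give $nu^*=d\Tr\Theta$ almost surely. For each choice of $d$ eigenvalues this equation holds only on a null set, a contradiction.
\end{proof}

\begin{sLemma}\label{L:g2}
Let $X,X'$ have genus $2$ and the same class number $h$. Let $\chi,\chi'$ be nearly faithful. If $L(T,\chi)$ and $L(T,\chi')$ have a common reciprocal root $\alpha\in\QQ(\mu_h)$, then they are equal for large $q$.
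\end{sLemma}

\begin{proof}
By the functional equation, the other roots are $\beta$ and $\lambda\beta$ with $\lambda\in\mu_h$. Let $\rho$ be an irreducible representation of $GL_2$ that is homogeneous of degree $1$ and is not the standard one. By Proposition \ref{P:support}(1), $t_\rho$ is the sum of a function that is $O(q^{-1})$ everywhere and a function of norm $O(q^{-1/2})$. Lemma \ref{L:sparse}, \eqref{E:l1} and \eqref{E:l2} show that
\[
\EE\big[\sigma(\lambda^i\alpha)\overline{\Tr\rho(\Theta_X(\chi^\sigma))}\big]
\]
is small for every $i$. So in the limit $\EE[\alpha^*\mid\Theta,\sigma\lambda]=c(\sigma\lambda)\Tr\Theta$. Since $\alpha^*$ is an eigenvalue of $\Theta$, letting $\Theta\to1$ gives $c=1/2$. Hence
\[
\EE[\beta^*\overline{\alpha^*}\mid\sigma\lambda]=\tfrac12\EE|\Tr\Theta|^2-1=-\tfrac12 ,
\]
and therefore $\tau(|\alpha+\lambda\beta|^2)=(2-\tau(\lambda)+o(1))\,q$. By \eqref{E:orth} for $X'$, the left side is $(1+o(1))q$. So $\tau(\lambda)\to1$, which forces $\lambda=1$.
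\end{proof}

\section{Proof of the Torelli theorem}

\subsection*{Summary}
We work in the situation of Theorem \ref{T:Tor}. The kernels $B,B'$ of $\pi,\pi'$ and the two deleted sets are small. By Weil's bound the undeleted points generate $A$ and $A'$, so we may assume that $\pi$ and $\pi'$ are surjective. The proof has three steps.
\begin{enumerate}
\item We construct a family of curves in $X^m$, defined by the group law alone, whose general singular member has one node. The position of the node expresses linear relations among differentials (Proposition \ref{P:family}).
\item Character sums detect the node and its position, so $\phi$ preserves those relations (Propositions \ref{P:node} and \ref{P:complete}).
\item The relations produce a semilinear map $\Omega\to\Omega'$ that identifies the canonical images (paragraphs \ref{P:Psi}--\ref{P:end}).
\end{enumerate}

\spar{P:conf}
Let $\Gamma$ be an oriented simple graph. A \emph{configuration} on $\Gamma$ is a pair $(\xi,x)$. Here $\xi=(\omega_v)$ is a family of distinct differentials indexed by the vertices, and $x=(x_e)$ is a family of points of $X$ indexed by the edges. We require that
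\[
\omega_e:=\omega_{\mathrm{head}(e)}-\omega_{\mathrm{tail}(e)}
\]
vanish at $x_e$ for every $e$. These are analogues of the parallel drawings of rigidity theory \cite{Whi}. The conditions do not depend on the orientation, and they are preserved by the \emph{affine changes} $\omega_v\mapsto c\omega_v+\omega$, $c\ne0$. Let $\Lambda_\Gamma$ be the variety of configurations.

\begin{sLemma}\label{L:irred}
The variety $\Lambda_\Gamma$ is geometrically irreducible. It is finite and flat over the space of all $\xi$. The geometric monodromy group is a product $\prod_eG_e$, where $G_e$ moves only $x_e$ and acts transitively on the zeros of $\omega_e$.
\end{sLemma}

\begin{proof}
The variety of pairs $([\omega],x)$ with $\omega(x)=0$ is a projective bundle over $X$. It is finite, flat and generically \'etale over $\PP(\Omega)$. Projective space is simply connected, so by purity the monodromy group is generated by inertia groups along divisors. Now $\Lambda_\Gamma$ is the fibre product of the pullbacks of this cover under the maps $\xi\mapsto[\omega_e]$. Any two of the $\omega_e$ vary independently, so their branch divisors have no common component. Hence the monodromy group is the full product.
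\end{proof}

\spar{P:Gamma}
Let $\Gamma_0$ be the complete graph $K_{2g}$ together with one more vertex $o$, joined to $g+1$ of the others. It has $k+1$ vertices and $m$ edges, where
\[
k=2g,\qquad m=gk+1.
\]
A proper subset of $s+1$ vertices spans at most $s(s+1)/2\le gs$ edges. The second inequality is strict for $1\le s\le g$.

We partition the edges as follows. By Walecki's construction, $K_{2g}$ is the edge-disjoint union of Hamiltonian paths $\Pi_1,\dots,\Pi_g$. Let $uw$ be the middle edge of $\Pi_1$. We may assume that $u$ and $w$ are joined to $o$. Put
\[
T_1=\Pi_1\setminus\{uw\},\qquad T_2=\Pi_2\cup\{uw,uo,ow\},\qquad T_i=\Pi_i\quad(i\ge3),
\]
and then add one of the remaining $g-1$ edges at $o$ to each $T_i$ with $i\ne2$. Thus $T_1$ is a spanning forest with two components, of $g$ and $g+1$ vertices, which separate $u$ from $w$. The $T_i$ with $i\ge3$ are spanning trees. The cycles of $T_2$ are those formed by three internally disjoint paths between $u$ and $w$. Orient two of these paths from $u$ to $w$ and the third from $w$ to $u$. Orient all other edges arbitrarily.

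Identify $J^k$ with the families of points of $J$, indexed by the vertices, that have sum zero. The boundary map of the graph gives
\[
\Phi:X^m\to J^k,\qquad V_a=\Phi^{-1}(a).
\]
A family $\xi$ defines an invariant form on $J^k$, and its pullback is $\sum\omega_e(x_e)$. So $x$ is a critical point of $\Phi$ exactly when some nonconstant $\xi$ has $\omega_e(x_e)=0$ for all $e$. Let $\Sigma\subset X^m$ be the closure of the image of $\Lambda_{\Gamma_0}$, and put $\Delta=\Phi(\Sigma)$.

A partition of the vertices into $l+1$ parts, with $0<l<k$, defines a \emph{contraction} $J^k\to J^l$ by summing over each part.

\begin{sProposition}\label{P:family}
\leavevmode
\begin{enumerate}
\item $\Delta$ is a geometrically irreducible hypersurface with trivial stabilizer. It dominates $J^l$ under every contraction, and $\Sigma\to\Delta$ is birational.
\item There are a proper closed subset $\Delta_0\subset\Delta$ and a finite union $R$ of preimages of proper closed subsets under contractions, with the following property. For $a\notin R\cup\Delta_0$, the fibre $V_a$ is a geometrically irreducible reduced curve with no constant coordinate. It is smooth if $a\notin\Delta$. If $a\in\Delta$, its only singularity is a node, at the unique point of $\Sigma$ over $a$.
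\item For a general configuration, the points on the edges of $K_{2g}$ determine the differentials on its vertices up to an affine change. The points on any $g$ edges at $o$ impose independent conditions on $\Omega$.
\end{enumerate}
\end{sProposition}

\begin{proof}
\emph{The Hessian.} Let $x$ be a critical point of corank one, with covector $\xi$. Choose a local function $F$ on $J^k$ with $dF=\xi$ at $\Phi(x)$. Near $x$, the fibre is cut out by $F\circ\Phi$ on a smooth surface with tangent space $\ker d\Phi$. The coefficients of $dF-\xi$ vanish at $\Phi(x)$, so their pullbacks have zero derivative along $\ker d\Phi$. The Hessian on $\ker d\Phi$ is therefore the derivative of $\Phi^*\xi$. In local coordinates it is
\begin{equation}\label{E:hess}
(t,\tilde t)\longmapsto\sum_e\dot\omega_e(x_e)\,t_e\tilde t_e .
\end{equation}
If this form is nondegenerate, then in any characteristic the fibre has a node at $x$. The critical locus is then smooth of dimension $gk-1$ at $x$, and $\Phi$ immerses it with conormal $\xi$.

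\emph{One nondegenerate point.} Over $\overline\FF_q$, choose a differential $\omega$ with simple zeros. Choose points $y_1,\dots,y_g$ that impose independent conditions on $\Omega$, such that $y_2,\dots,y_g$ are zeros of $\omega$. Put $x_e=y_i$ for $e\in T_i$. Then $\ker d\Phi$ is the cycle space of $T_2$, so the corank is one. The covector $\xi$ equals $\omega$ on the component of $T_1$ containing $w$, and $0$ on the other component.

A cycle takes values $t_1,t_2,t_1+t_2$ on the three paths. The sums of the $\omega_e$ along these paths are $\omega,\omega,-\omega$. So \eqref{E:hess} equals
\[
-\dot\omega(y_2)\,(t_1\tilde t_2+t_2\tilde t_1),
\]
which is nondegenerate. At this point the edges of $K_{2g}$ also determine $\xi$ on $K_{2g}$ up to an affine change.

This pair $(\xi,x)$ lies in the closure of $\Lambda_{\Gamma_0}$. Indeed, every component of the variety defined by the $m$ equations $\omega_e(x_e)=0$ has dimension at least $g(k+1)$. The stratum on which $\xi$ has $l+1$ given level sets, containing $r$ edges, has dimension $g(l+1)+r$. Near our point the level sets have at most $g+1$ vertices, so $r<g(k-l)$ when $l<k$. Only the stratum $l=k$ is large enough to be dense in a component.

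The properties just found are open, so by Lemma \ref{L:irred} they hold for a general configuration. This proves the first half of (3). For the second half, $g$ general points on edges at $o$ can be prescribed freely, by solving for $\omega_o$. It also follows that $\Delta$ is a hypersurface with general conormal $\xi$. The entries of $\xi$ are distinct, so $\Delta$ is not a preimage under a contraction. Hence it dominates every $J^l$.

\emph{Uniqueness of the node.} Let $(\xi,x)$ be a generic configuration. Suppose that $\Phi(\tilde x)=\Phi(x)+b$, with $\tilde x\in\Sigma$ and $b$ constant. Then $\Delta+b=\Delta$, and comparing conormals shows that $(\xi,\tilde x)$ is a configuration too. Applying $G_e$ to the equation shows that $\tilde x_e-x_e\in J$ is $G_e$-invariant. Its trace under $G_e$ is zero by transitivity. So it is torsion, hence constant, hence zero by \eqref{E:sidon}. Thus $\tilde x=x$ and $b=0$. This finishes (1).

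\emph{The other critical points.} Suppose that $x$ is critical for a $\xi$ with $l+1$ level sets, $0<l<k$. The image of $\Phi(x)$ under the corresponding contraction involves only edges with $\omega_e\ne0$. It therefore lies in a subvariety of dimension at most $gl-1$. These subvarieties define $R$.

\emph{Connectedness.} We count points over all finite extensions, still written $\Fq$. The mean of $|V_a(\Fq)|$ over $a\in A^k$ is $(1+o(1))q$. By Plancherel's formula its variance is
\[
h^{-2k}\sum_{\psi\ne1}\ \prod_e\Big|\sum_{x\in X(\Fq)}\psi_{\mathrm{head}(e)}(x)\overline{\psi_{\mathrm{tail}(e)}(x)}\Big|^2 ,
\]
where $\psi$ runs over families of characters modulo constant families. There are $O(h^l)$ of them with $l+1$ level sets, and these level sets contain $r\le g(k-l)$ edges. By Weil's bound they contribute $O(q^{gl-2gk+m+r})=O(q)$.

So almost all fibres have $(1+o(1))q$ points. By the Chebotarev and Lang--Weil theorems, the generic fibre is geometrically irreducible. By Stein factorization, all fibres are connected.

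If one edge $e$ is deleted, the same computation gives mean $1+o(1)$ and bounded variance. So the map $X^{m-1}\to J^k$ is dominant. Its degree is the degree of $x_e$ on any one-dimensional fibre of $\Phi$, which is therefore positive.

\emph{The node does not separate.} If it did, the dualizing sheaf of $V_a$ would have odd degree on each of the two components. But this sheaf is the restriction of the canonical bundle of $X^m$, whose degree on any curve is a multiple of $2g-2$. This proves (2).
\end{proof}

\spar{P:kappa}
For $a\notin R\cup\Delta_0$, pull the canonical bundle of $X^m$ back to $\tilde V_a$. Let $D$ be its degree, and let $\kappa(a)\in J^m$ be the sum of the points of one of its divisors. The family is flat, so $D$ is constant and $\kappa$ is a morphism. Hence $\kappa$ extends to an affine map $J^k\to J^m$. By adjunction,
\[
(D(V_a),K(V_a))=
\begin{cases}
(D,\ \kappa(a))&\text{if $V_a$ is smooth,}\\
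(D-2,\ \kappa(a)-2x)&\text{if $V_a$ has a node at $x$.}
\end{cases}
\]

Call $a\in A^k$ \emph{good} if $a+B^k$ avoids $R\cup\Delta_0$ and meets $\Delta$ at most once. If $X$ is hyperelliptic, we also require that $\iota V_{a+b}\ne V_{a+\tilde b}$ for all $b,\tilde b\in B^k$. Since $\iota V_a=V_{c-a}$ for a constant $c$, this last condition excludes a small number of $a$. By Proposition \ref{P:family}(1), the elements that are not good lie in the union of
\begin{itemize}
\item a set of size $q^{gk-2+o(1)}$, and
\item the preimages under the contractions of sets of size $q^{gl-1+o(1)}$.
\end{itemize}

\begin{sLemma}\label{L:moments}
Let $a\in A^k$ and $a'\in A'^k$ be good, with $\pi a=\pi'a'$. Then the least value of $D(V_{a+b})$, $b\in B^k$, equals the least value of $D(V'_{a'+b'})$, $b'\in B'^k$. The curves attaining this value give the same multiset of classes $\pi K(V_{a+b})$ and $\pi'K(V'_{a'+b'})$ in $C^m$.
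\end{sLemma}

\begin{proof}
For a character $\psi$ of $C^m$ put
\[
S(\psi)=-q^{-1/2}\sum_{\substack{x\in X(\Fq)^m\\ \pi\Phi(x)=\pi a}}\psi(\pi x),
\]
and define $S'$ in the same way. The sum runs over the curves $V_{a+b}$, and only a small number of their points have a deleted coordinate. The bijection $\phi$ therefore gives $S-S'=O(q^{-1/2+o(1)})$.

Let $\mathcal X$ be the set of $\psi$ that are admissible for all the curves on both sides. An inadmissible character is constant on a subset of $C^m$ of size $q^{1-o(1)}$ attached to one of the curves. So $\mathcal X$ omits a proportion at most $q^{-1+o(1)}$ of the characters. On $\mathcal X$ we have
\[
S(\psi)=\sum_b\Tr\Theta_{V_{a+b}}(\psi\pi)+O(q^{-1/2}),
\]
and in particular $S$ is small.

Let $1\le j\le\min_bD(V_{a+b})$ and $c\in C^m$. We claim that
\begin{equation}\label{E:spike}
\frac1{|C|^m}\sum_{\psi\in\mathcal X}S(\psi)^j\,\overline{\psi(c)}
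=\#\{b:D(V_{a+b})=j,\ \pi K(V_{a+b})=c\}+o(1).
\end{equation}
Expand the $j$th power into a small number of monomials. Each is the character of a tensor product of standard representations attached to at most $j$ curves, and Lemma \ref{L:SL} applies to these curves. A constituent that is trivial on $G_0$ occurs only when all $j$ factors belong to one curve $V$ with $D(V)=j$. It is then the determinant $\psi(\pi K(V))$, with multiplicity one. These constituents give the main term.

For any other constituent $\rho$, the average of $\hat t_\rho(\psi\pi)\overline{\psi(c)}$ over all $\psi$ is $\sum_{\pi y=c}t_\rho(y)$, which is $O(q^{-1/2+o(1)})$. The characters outside $\mathcal X$ contribute the same order, by Cauchy--Schwarz and $\|t_\rho\|\ll1$. This proves \eqref{E:spike}.

Now compare \eqref{E:spike} for $S$ and $S'$, taking for $j$ the smaller of the two minima.
\end{proof}

\begin{sProposition}\label{P:node}
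For almost all $x\in\Sigma(\Fq)$, the point $\phi(x)$ is defined and lies in $\Sigma'$.
\end{sProposition}

\begin{proof}
Consider the group of pairs $(a,a')$ with $\pi a=\pi'a'$. For almost all pairs, both elements are good and all the curves are smooth. Lemma \ref{L:moments} then gives $D=D'$ and
\begin{equation}\label{E:kappa}
\pi\kappa(a)-\pi'\kappa'(a')\in B_1 ,
\end{equation}
where $B_1\subset C^m$ is the image of $B'^k$ under the linear part of $\pi'\kappa'$. The left side is an affine function of the pair, so \eqref{E:kappa} holds for all pairs.

No coordinate is constant on $\Sigma$, so $\phi(x)$ is defined for almost all $x$. Put $a=\Phi(x)$ and $a'=\Phi'(\phi x)$, so that $\pi a=\pi'a'$. The two kinds of exceptional sets in paragraph \ref{P:kappa} keep their form when transferred between $A'^k$ and $A^k$ through $C^k$. By Proposition \ref{P:family}(1), almost all points of $\Delta(\Fq)$ avoid such sets. So $a$ and $a'$ are both good for almost all $x$.

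The curve $V_a$ has a node at $x$. By Lemma \ref{L:moments}, some $V'_{a'+b'}$ has a node $y\in\Sigma'(\Fq)$, and
\[
\pi(\kappa(a)-2x)=\pi'(\kappa'(a'+b')-2y).
\]
With \eqref{E:kappa} this gives $2\pi'(\phi x-y)\in B_1$. So each difference $\phi(x_e)-y_e$ lies in a small set that does not depend on $x$. By \eqref{E:sidon}, it can be nonzero only for a small number of values of $x_e$. Hence $\phi(x)=y$ for almost all $x$.
\end{proof}

\begin{sProposition}\label{P:complete}
Fix $r\ge2g+1$. For almost all rational configurations $(\xi,x)$ on $K_r$, there is a rational configuration $(\xi',\phi x)$ for $X'$. On each $K_{2g}\subset K_r$, the points determine $\xi'$ up to an affine change. The points $\phi(x_e)$ on any $g$ edges at a vertex impose independent conditions on $\Omega'$.
\end{sProposition}

\begin{proof}
By Lemma \ref{L:irred}, restriction to a copy of $\Gamma_0$ in $K_r$ is a dominant map of irreducible varieties. So for almost all configurations, Proposition \ref{P:node} applies to every copy. Since $\phi$ is injective, the images in $\Sigma'$ are almost always general in the sense of Proposition \ref{P:family}(3). This gives the last two assertions, and a solution with distinct entries on each copy of $\Gamma_0$.

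Fix a set $I$ of $2g$ vertices and a solution on $I$. For a vertex $v\notin I$, any $g+1$ of the edges from $v$ to $I$ have a common solution $\omega'_v$, and any $g$ of them determine it. So a single $\omega'_v$ satisfies all $2g$ conditions.

For a further vertex $w$, apply the same argument with $I$ replaced by $v$ together with $2g-1$ vertices of $I$. The resulting differential at $w$ is determined by the edges to $I$, so it equals $\omega'_w$. Hence the condition on the edge $vw$ holds too, and $\omega'_v\ne\omega'_w$.
\end{proof}

The rest of the proof of Theorem \ref{T:Tor} occupies paragraphs \ref{P:Psi}--\ref{P:end}. We fix a sufficiently small $\eps>0$, depending only on $g$, and we trivialize the cotangent line at each rational point.

\spar{P:Psi}
For large $q$ there is a map $\Psi:\Omega\to\Omega'$ with the following property. Among the triples $(x,\omega,\tilde\omega)$ with $x\in X(\Fq)$ and $\omega(x)=\tilde\omega(x)$, all but a proportion $\eps$ satisfy
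\begin{equation}\label{E:ridge}
\Psi(\omega)(\phi x)=\Psi(\tilde\omega)(\phi x)\qquad\text{and}\qquad\Psi(\omega)\ne\Psi(\tilde\omega).
\end{equation}

To construct it, choose at random a rational configuration on $K_r$, with differentials $\omega_1,\dots,\omega_r$. Let $\omega'_1,\dots,\omega'_r$ be given by Proposition \ref{P:complete}. Say that $j$ is \emph{available} for $\omega$ if $\omega-\omega_j$ is nonzero and has a rational zero, and then choose such a zero $x_j$. Let $\Psi(\omega)$ be the solution $\omega'$ of
\[
(\omega'-\omega'_j)(\phi x_j)=0\quad\text{for all available }j,
\]
if there is exactly one, and put $\Psi(\omega)=0$ otherwise.

Choose a triple $(x,\omega,\tilde\omega)$ independently of the configuration. Let $N_j$ be the product of the numbers of rational zeros of $\omega-\omega_j$ and $\tilde\omega-\omega_j$, with $N_j=0$ if either differential is zero. These variables are bounded. Lemma \ref{L:irred} and the Lang--Weil estimate give $\EE N_j\to1$ and $\EE N_iN_j\to1$ for $i\ne j$. By Chebyshev's inequality, the set $I$ of indices available for both $\omega$ and $\tilde\omega$ has at least $2g$ elements, with probability $1-O(1/r)-o(1)$.

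In that case we have a configuration on the complete graph with vertices $I\cup\{\omega,\tilde\omega\}$. We also have one on $\omega$ together with all its available indices, and likewise for $\tilde\omega$. With probability $1-o(1)$, Proposition \ref{P:complete} applies to all three. By its uniqueness assertions, the solution on the first is formed by the $\omega'_j$, $\Psi(\omega)$ and $\Psi(\tilde\omega)$. This gives \eqref{E:ridge}. Now take $r$ large in terms of $\eps$, and fix a configuration on $K_r$ that does at least as well as the average.

\spar{P:additive}
Next we replace $\Psi$ by an additive map. By \eqref{E:ridge} there are functions $f_x:\Fq\to\Fq$ such that $\Psi(\omega)(\phi x)=f_x(\omega(x))$ for all but a proportion $\eps$ of the pairs $(x,\omega)$. Choose $x_0,\dots,x_g$ for which this fails for a proportion $O(\eps)$ of the $\omega$. We may assume that any $g$ of these points impose independent conditions, and that the same holds for their images.

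Rescale the trivializations so that $\omega(x_0)=\sum_{i\ge1}\omega(x_i)$ for all $\omega$, and similarly on $X'$. Then
\[
f_{x_0}(u_1+\dots+u_g)=f_{x_1}(u_1)+\dots+f_{x_g}(u_g)
\]
with probability $1-O(\eps)$. Adding $d$ to $u_i$ or to $u_j$ has the same effect on the left side. So with probability $1-O(\eps)$ in $(u,d)$, the difference $f_{x_i}(u+d)-f_{x_i}(u)$ equals a function $f(d)$ of $d$ alone. It follows that $f(d+\tilde d)=f(d)+f(\tilde d)$ with probability $1-O(\eps)$.

By the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, such a function agrees with a homomorphism off a set of density $O(\eps)$. Hence $\Psi$ agrees with $\Psi_0+\text{constant}$ off a set of density $O(\eps)$, where $\Psi_0$ is additive. The second condition in \eqref{E:ridge} shows that $\Psi_0\ne0$.

Let $\Omega_x\subset\Omega$ be the hyperplane of differentials vanishing at $x$. For a proportion $1-O(\eps)$ of the points $x$, the first condition in \eqref{E:ridge} shows that $\Psi_0$ maps more than half of $\Omega_x$ into $\Omega'_{\phi x}$. For those $x$, additivity gives
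\begin{equation}\label{E:hyper}
\Psi_0(\Omega_x)\subset\Omega'_{\phi x}.
\end{equation}

\spar{P:end}
An additive map between $\Fq$-vector spaces is the sum of its $\sigma$-semilinear components, where $\sigma$ runs over $\operatorname{Aut}\Fq$. For $\Psi_0$ these components are
\[
\omega\longmapsto-\sum_{c\in\Fq^\times}\sigma(c)^{-1}\Psi_0(c\omega),
\]
so each of them satisfies \eqref{E:hyper}. Choose a nonzero one. After replacing $X$ by a conjugate, it is linear.

Let $\gamma,\gamma'$ be the canonical maps. The transpose of our linear map sends $\gamma'(\phi x)$ to $\gamma(x)$ for all $x$ satisfying \eqref{E:hyper}, except the boundedly many for which $\gamma'(\phi x)$ lies in its kernel. These $\gamma(x)$ span, so the transpose is invertible. By B\'ezout's theorem it identifies the two canonical images. If the curves are not hyperelliptic, we are done.

Otherwise $X$ and $X'$ are separable double covers of the same rational curve. Their fibre product has at least $(2-O(\eps))q$ rational points, so it has two components over $\Fq$. Each component is birational to both $X$ and $X'$. This completes the proof of Theorem \ref{T:Tor}. \qed

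\section{Recovering curves from zeta functions}

We need two more facts about the sums $s(\chi)=\sum_{x\in X(\Fq)}\chi(x)$. We keep the notation of paragraph \ref{P:tau}.

\begin{sLemma}\label{L:match}
Let $X,X'$ have genus $g$ and class number $h$. Let $\chi,\chi'$ be nearly faithful, with $s(\chi)=s(\chi')$. After deleting a small number of points, there is a bijection $\phi:X(\Fq)\to X'(\Fq)$ with $\chi'\circ\phi=\chi$.
\end{sLemma}

\begin{proof}
Cancel equal terms in pairs for as long as possible. Let $S,S'$ be the remaining points, and let $u$ be the common value of the two sums over them. By \eqref{E:orth}, both $|S|$ and $|S'|$ differ from $\tau(|u|^2)$ by a small amount. Also
\[
\tau(|u|^2)=\sum_{x\in S,\ y\in S'}\tau_{xy},\qquad\tau_{xy}=\tau(\chi(x)/\chi'(y))\le\tfrac12 .
\]
Put $W_x=\sum_{y\ne\tilde y}|\tau_{xy}\tau_{x\tilde y}|$. By \eqref{E:sidon}, any given values of $\chi(x)/\chi'(y)$ and $\chi(x)/\chi'(\tilde y)$ arise from a small number of triples with $y\ne\tilde y$. So $\sum_xW_x$ is small.

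For fixed $x$, remove a term $\tau_{xy}$ of largest absolute value. The absolute values of the other terms have sum at most $\sqrt{W_x}$. Hence $\tau(|u|^2)\le|S|/2+q^{o(1)}\sqrt{|S|}$. It follows that $S$ and $S'$ are small.
\end{proof}

\begin{sLemma}\label{L:conductor}
Let $\chi$ be nearly faithful of order $N$, and let $N'$ divide $h$. Suppose that $s(\chi)$ is fixed by a subgroup of index at most $2$ in $\Gal(\QQ(\mu_h)/\QQ(\mu_{N'}))$. Then $N'\ge N/12$ for large $q$.
\end{sLemma}

\begin{proof}
Otherwise $N/\gcd(N,N')$ has a divisor $e$ that is $8$, $9$ or a prime at least $5$. The units $t\equiv1\pmod{N/e}$ of $\ZZ/N$ form a group of order at least $\varphi(e)\ge4$. At least half of them satisfy $s(\chi^t)=s(\chi)$.

Take such a $t\ne1$. By Lemma \ref{L:match}, for almost every $x$ there is $y\in X(\Fq)$ with $\chi(y)=\chi(x)^t$. By Weil's bound, $\chi^{t-1}(x)\ne1$ for at least $q/3$ of these $x$. A pair $(x,y)$ of this kind arises from only one $t$ if $e$ is prime, and from at most nine otherwise. So there are $\gg eq$ pairs with $\chi(y-x)\in\mu_e\setminus\{1\}$. By \eqref{E:sidon} there are at most $2e|\ker\chi|$, a contradiction.
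\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The curves $H(X)$ and $H(X')$ have the same genus, so $h(g-1)=h'(g'-1)$. For large $q$, Weil's bounds on $h$ and $h'$ give $g'=g$ and then $h'=h$. Writing $P_X$ for the numerator of the zeta function of $X$, the hypothesis reads
\[
P_X(T)\prod_{\chi\ne1}L(T,\chi)=P_{X'}(T)\prod_{\chi'\ne1}L(T,\chi').
\]
Choose a nearly faithful $\chi$, of order $N$, and a reciprocal root $\alpha$ of $L(T,\chi)$. If $\alpha$ belonged to $P_{X'}$, then every $\Theta_X(\chi^\sigma)$ would have an eigenvalue in one set of $2g$ numbers. This contradicts paragraph \ref{P:limit}. So $\alpha$ belongs to some $L(T,\chi')$. Let $N'$ be the order of $\chi'$.

We claim that $\chi'$ is nearly faithful and that $L(T,\chi)=L(T,\chi')$. If $L(T,\chi)$ is irreducible over $\QQ(\mu_h)$, then the two polynomials are equal, and Lemma \ref{L:conductor} gives $N'\ge N/12$.

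By Theorem \ref{T:irr}, the only other case is $g=2$ and $\alpha\in\QQ(\mu_h)$. The stabilizer of $\alpha$ in $\Gal(\QQ(\mu_h)/\QQ(\mu_{N'}))$ has index at most $2$. For $\sigma$ in this stabilizer, Lemma \ref{L:g2} applied to $\chi$ and $\chi^\sigma$ gives $s(\chi^\sigma)=s(\chi)$. So again $N'\ge N/12$. Lemma \ref{L:g2} now applies to $\chi$ and $\chi'$, and the claim follows.

In particular $s(\chi)=s(\chi')$. By Lemma \ref{L:match}, the hypotheses of Theorem \ref{T:Tor} hold with $C=\mu_h$, $\pi=\chi$ and $\pi'=\chi'$.
\end{proof}

\spar{P:exponent}
Let $\alpha_1,\dots,\alpha_{2g}$ be the Frobenius eigenvalues of $J$, and let $N$ be the exponent of $A$. Multiplication by $N$ factors through the separable isogeny $\mathrm{Fr}_q-1$. So each $N/(\alpha_i-1)$ is an algebraic integer. We combine this with a bound for greatest common divisors, as Luca and Shparlinski \cite{LS} do for elliptic curves.

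\begin{proof}[Proof of Corollary \ref{C:ext}]
By Tate's theorem, no ratio $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity. The $\alpha_i$ have the same absolute value $\sqrt q$, so any two of them are multiplicatively independent. By Corvaja and Zannier \cite{CZ}, the ideal $(\alpha_i^r-1,\alpha_j^r-1)$ then has norm $e^{o(r)}$.

Let $h_r$ and $N_r$ be the order and the exponent of $J(\FF_{q^r})$. By paragraph \ref{P:exponent}, the number $h_r=\prod(\alpha_i^r-1)$ divides the ideal
\[
N_r\prod_{i<j}(\alpha_i^r-1,\alpha_j^r-1).
\]
So $h_r/N_r=e^{o(r)}$, and Theorem \ref{T:main} applies for all large $r$.

For the last assertion, take a large prime $r>|\operatorname{Aut}X_{\overline\FF_q}|$. Theorem \ref{T:main} gives an isomorphism over $\FF_{q^r}$ between $X'$ and a conjugate of $X$. Its orbit under Frobenius has size dividing $r$ and less than $r$. So it is defined over $\Fq$.
\end{proof}

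\begin{sRemark}\label{R:density}
The hypothesis of Theorem \ref{T:main} can often be checked on the zeta function of $X$. Let $f(T)=\prod(T-\alpha_i)=T^{2g}+a_1T^{2g-1}+\cdots$, and put $a_0=1$. By paragraph \ref{P:exponent}, $Nf'(1)/f(1)$ is an integer. So $h/N$ divides $\gcd(f(1),f'(1))$, which in turn divides
\[
f'(1)-gf(1)=\sum_{i<g}(g-i)(1-q^{g-i})\,a_i .
\]
This integer does not involve $a_g$. It vanishes for at most one $a_{g-1}$ when the earlier coefficients are fixed. Otherwise it has $q^{o(1)}$ divisors $d$, and the condition $d\mid f(1)$ determines $a_g$ modulo $d$.

There are $\gg q^{g(g+1)/4}$ isogeny classes of $g$-dimensional abelian varieties over $\Fq$ \cite{DH}. Taking $\delta\le1/2$, we conclude that in all but a proportion $q^{-\delta+o(1)}$ of them, every member has a rational point of order at least $q^{g-\delta}$.
\end{sRemark}

\end{document}
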